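# On the error of the IWM–CFC approximation in rotating relativistic stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the error that the conformal flatness (IWM–CFC) approximation makes in the mass of a stationary, axisymmetric star, for any equation of state and any rotation law. For models with the same conserved quantities, and at any compactness, this error is quadratic in the deviation from conformal flatness. Up to a relative correction of the order of the squared compactness, it equals the Dirichlet integral of a single potential, which can be found from the approximate model alone. The commonly quoted errors of 5–10% were measured with a different truncation of the field equations, whose mass error is linear in the deviation. At leading post-Newtonian order, we replace the empirical relation for the standard error indicator by a quadrature. For Maclaurin spheroids we obtain closed forms at every flattening and show that, at this order, the relative mass error lies between 0 and $\frac{43}{2520}(1-\alpha_{\min})^3$, where $\alpha_{\min}$ is the minimum of the lapse.

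## 1 Introduction

A binary neutron star merger can leave a compact remnant that is strongly flattened by differential rotation. Such objects are often simulated in the approximation of Isenberg, Wilson and Mathews (IWM–CFC) [1, 2], in which the spatial metric is taken to be conformally flat. The approximation is exact in spherical symmetry. To rely on it for a remnant, one needs to know how its error grows with deformation and compactness.

For rotating bodies, this question has been studied numerically. Cook, Shapiro and Teukolsky [3] tested uniformly rotating polytropes and introduced an error indicator, whose maximum we denote by $\Delta_1$. Kley and Schäfer [4] considered dust disks. For strongly differentially rotating polytropes, Iosif and Stergioulas [5] reported errors of up to 5% in integrated quantities and 10% in local ones. They also proposed the fit

$$\Delta_1=0.19\,f\,(1-\alpha_{\min}),\qquad f=1-r_p/r_e, \tag{1}$$

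where $r_p/r_e$ is the axis ratio. Later comparisons covered other rotation laws, hot matter and spectral solvers [6–8], and an accuracy of a few per cent is still the figure quoted [9]. The deviation of the metric from conformal flatness was seen to scale with the squared eccentricity [10]. Analytically, it is known that IWM–CFC omits a transverse-traceless field of second post-Newtonian order [11, 12] and that its equilibria obey the first law of thermodynamics [13].

Here, we calculate the error of a stellar model from the field equations. We combine the variational principle for rotating stars [14, 15] with the Rayleigh–Ritz observation that restricting a stationary functional produces an error of second order. This gives a formula for the mass error, Eq. (14), which can be evaluated without a solution in full general relativity (GR). We show that the scheme used in [5, 9] lacks this second-order accuracy. We then derive the law that underlies (1) for an arbitrary equation of state (EOS), rotation law and flattening.

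Section 2 sets up the field equations and their two truncations. Section 3 derives the error formulas, and Section 4 evaluates them at leading post-Newtonian order. Section 5 compares the diagnostics and states the limits of the analysis. We set $G=c=1$.

## 2 Main equations and method

We write the metric of a stationary, axisymmetric and equatorially symmetric star as

$$ds^2=-e^{2\nu}dt^2+e^{2\bar\mu}\left[e^{2\sigma}(d\varpi^2+dz^2)+\varpi^2(d\phi-\omega\,dt)^2\right],\qquad \bar\mu=\gamma-\nu . \tag{2}$$

The lapse is $\alpha=e^\nu$. The potential $\sigma$ vanishes on the axis and is $O(r^{-2})$ at infinity. When $\sigma=0$, the spatial metric is conformally flat, with conformal factor $\psi=e^{\bar\mu/2}$. With $\mu=\bar\mu+\sigma$, the indicator of [3, 5] is $\Delta_1=\max|\sigma/\mu|$.

Gradients and integrals refer to flat three-space, and we omit the volume element. Accordingly $\sqrt{-g}=e^{\nu+3\bar\mu+2\sigma}$. Let

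$$L_n=\partial_\varpi^2+\frac{n-2}{\varpi}\,\partial_\varpi+\partial_z^2$$

be the axisymmetric Laplacian in $n$ dimensions. Then

$$L_2+L_4=2L_3,\qquad \int w\,L_2\sigma=\int\sigma\,L_4w \tag{3}$$

for any regular $w$ that tends to a constant at infinity. The second relation is Green's identity in the meridional half-plane, since $\varpi L_4w=L_2(\varpi w)$ and both $\varpi w$ and $\sigma$ vanish on the axis.

The matter is a perfect fluid with rest-mass density $\rho$, pressure $p$ and specific enthalpy $h$. Its azimuthal speed relative to the normal observer is $v$, with Lorentz factor $W$. We set

$$E=\rho hW^2-p,\qquad S=3p+\rho hW^2v^2,\qquad D=\rho W e^{3\bar\mu+2\sigma}.$$

We regard the star as a collection of rings, each with fixed rest mass, specific entropy and specific angular momentum $j=hu_\phi$.

After the extrinsic curvature $K_{ij}$ is expressed through the shift, the ADM Hamiltonian is

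$$\mathcal M=M_{\rm ADM}-\frac1{16\pi}\int\sqrt{-g}\,(R+K_{ij}K^{ij})+\int\left(\sqrt{-g}\,E+\omega Dj\right), \tag{4}$$

where $R$ is the scalar curvature of the slice. For the metric (2),

$$\sqrt{-g}\,R=-2e^\gamma\left(2L_3\bar\mu+|\nabla\bar\mu|^2+L_2\sigma\right),\qquad 2\sqrt{-g}\,K_{ij}K^{ij}=\varpi^2e^{3\gamma-4\nu}|\nabla\omega|^2=:\mathcal K .$$

Integrating $L_3\bar\mu$ by parts cancels $M_{\rm ADM}$ and leaves

$$\mathcal M=\frac1{8\pi}\int\left[e^\gamma\left(|\nabla\nu|^2-|\nabla\gamma|^2+L_2\sigma\right)-\tfrac14\mathcal K\right]+\int\left(\sqrt{-g}\,E+\omega Dj\right). \tag{5}$$

To vary the matter term, put $V=e^{3\bar\mu+2\sigma}/D$ and $\Pi=je^{-\bar\mu}/\varpi=hWv$. The adiabatic relation $dp=\rho\,dh$ gives $d(EV)=-p\,dV+v\,d\Pi$. With the rings held in place, therefore,

$$\delta(\sqrt{-g}\,E)=\sqrt{-g}\,(E\,\delta\nu-S\,\delta\bar\mu-2p\,\delta\sigma).$$

Varying $\nu$, $\omega$, $\gamma$ and $\sigma$ in turn now yields

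$$\nabla\cdot(e^\gamma\nabla\nu)=4\pi\sqrt{-g}\,(E+S)+\tfrac12\mathcal K, \tag{6}$$

$$\nabla\cdot(\varpi^2e^{3\gamma-4\nu}\nabla\omega)=-16\pi Dj, \tag{7}$$

$$e^\gamma\left(2L_3\gamma+|\nabla\gamma|^2+|\nabla\nu|^2+L_2\sigma\right)=8\pi\sqrt{-g}\,S+\tfrac34\mathcal K, \tag{8}$$

$$\mathcal R:=\frac{\delta\mathcal M}{\delta\sigma}=\frac1{8\pi}L_4e^\gamma-2\sqrt{-g}\,p=0 . \tag{9}$$

These are equivalent to the standard elliptic equations for a rotating star [16]. Varying the positions of the rings gives the Euler equation [14, 15].

Equation (7) is the momentum constraint, and (8) minus twice (6) is the Hamiltonian constraint. Multiplying (7) by $\omega$ and integrating gives $16\pi\int\omega Dj=\int\mathcal K$. Hence $\mathcal M=M_{\rm ADM}$ whenever (6)–(8) hold, for any $\sigma$.

Setting $\sigma=0$ removes one unknown, so one equation has to be dropped. We consider two choices.

* The **IWM–CFC approximation** keeps (6)–(8) and drops (9). The remaining system consists of the two constraints and the maximal slicing condition, as in [2, 3, 8].
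* The **substitution scheme** of [5, 9] inserts $\mu=\bar\mu$ into the three Poisson-like equations of Komatsu, Eriguchi and Hachisu [17]. These are equivalent to (6), (7) and (9), so this scheme drops (8) and does not impose the Hamiltonian constraint.

The two schemes are treated as the same in [5]. Only the first makes $\mathcal M$ stationary among conformally flat configurations.

## 3 Equilibrium models and diagnostics

We compare models made of the same rings, since an ideal axisymmetric evolution preserves these. For uniformly rotating, isentropic stars one may instead fix only the total rest mass $M_0$ and angular momentum $J$. The functional is then also stationary under exchange of angular momentum between rings, and the arguments below are unchanged.

We make the usual assumption of stellar perturbation theory: when $\sigma$ is prescribed, the remaining equations have a solution that depends smoothly on it. This excludes points where an axisymmetric mode is neutrally stable. For post-Newtonian statements we assume the same of the Newtonian limit. From now on $\sigma$ is the potential of the GR model, and $O(\sigma)$ refers to the size of $\sigma$ and its derivatives.

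For $0\le\tau\le1$, solve (6)–(8) and the Euler equation with $\tau\sigma$ in place of $\sigma$, and call the resulting mass $m(\tau)$. Then $m(0)=M_{\rm CFC}$ and $m(1)=M_{\rm GR}$. Because $\mathcal M$ is stationary in all other variables, $m'(\tau)=\int\sigma\mathcal R_\tau$. Equation (9) gives $m'(1)=0$. The error $\Delta M=M_{\rm CFC}-M_{\rm GR}$ is therefore

$$\Delta M=\int_0^1\tau\,m''\,d\tau=-\frac12\int\sigma\,\mathcal R_0+\frac12\int_0^1\tau(1-\tau)\,m'''\,d\tau . \tag{10}$$

Each $\tau$-derivative brings one factor of $\sigma$, so $m''=O(\sigma^2)$ and $m'''=O(\sigma^3)$. Thus *the mass error of IWM–CFC is quadratic in the deviation from conformal flatness, at any compactness and rotation rate*. Along a slowly rotating sequence with a given rotation profile, $\sigma$ and $f$ are both proportional to the squared angular velocity, and $\Delta M=O(f^2)$.

To evaluate $m''$, take $r_e$ as the unit of length and let $\varepsilon=M/r_e$. Then $\nu$, $\rho$ and $v^2$ are $O(\varepsilon)$, while $p$, $S$, $\gamma$ and $\sigma$ are $O(\varepsilon^2)$ and $\mathcal K=O(\varepsilon^3)$. Denote $\tau$-derivatives of the fields by a dot.

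In the differentiated forms of (6), (7) and the Euler equation, $\sigma$ and $\dot\gamma$ appear only as fractional changes of terms already present. They therefore displace the rings, and change $\nu$, $\omega$, $p$ and $S$, by fractional amounts $O(\sigma)+O(\dot\gamma)$. In (8) and (9), these quantities enter only through terms that are already $O(\varepsilon^2)$. It follows that $\dot\gamma=O(\sigma)$ and

$$2L_3\dot\gamma+L_2\sigma=O(\varepsilon^2\sigma),\qquad 8\pi\dot{\mathcal R}=L_4\dot\gamma+O(\varepsilon^2\sigma). \tag{11}$$

Hence $\dot\gamma=\chi+O(\varepsilon^2\sigma)$, where $\chi$ is the decaying solution of

$$L_3\chi=-\tfrac12L_2\sigma . \tag{12}$$

Using (3), and omitting terms of order $\varepsilon^2\sigma^2$, we find

$$m''=\int\sigma\dot{\mathcal R}=\frac1{8\pi}\int\sigma L_4\chi=\frac1{8\pi}\int\chi L_2\sigma=\frac1{4\pi}\int|\nabla\chi|^2 . \tag{13}$$

Equation (10) then becomes

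$$\boxed{\;M_{\rm CFC}-M_{\rm GR}=\frac1{8\pi}\int|\nabla\chi|^2+O(\varepsilon^2\sigma^2).\;} \tag{14}$$

There is no correction of relative order $\varepsilon$. The integral coincides with the mass of a weak Brill wave [18] with seed function $\sigma$.

The integral in (14) is controlled on both sides by $\sigma$. Put $w=2\chi+\sigma$, so that $L_3w=\sigma_{,\varpi}/\varpi$. Since $\sigma$ vanishes on the axis and at infinity, $\int\nabla w\cdot\nabla\sigma=-\int\sigma\sigma_{,\varpi}/\varpi=0$. Thus $4\int|\nabla\chi|^2=\int|\nabla\sigma|^2+\int|\nabla w|^2$. Moreover, $\int|\nabla w|^2=\int w_{,\varpi}\,\sigma/\varpi$, which is at most $\int\sigma^2/\varpi^2$ by the Cauchy–Schwarz inequality. Therefore

$$\frac1{32\pi}\int|\nabla\sigma|^2\;\le\;\frac1{8\pi}\int|\nabla\chi|^2\;\le\;\frac1{32\pi}\int\left(|\nabla\sigma|^2+\frac{\sigma^2}{\varpi^2}\right). \tag{15}$$

In particular, the leading term of (14) is strictly positive unless $\sigma=0$, and the remainder has relative order $\varepsilon^2$.

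The GR model is not needed to find $\chi$. Integrating the second relation in (11) over $\tau$ gives $L_4\chi=-8\pi\mathcal R_0+O(\varepsilon^2\sigma)$. To the accuracy of (14), we may therefore take

$$\chi=\mathcal G-\alpha\psi^2,\qquad L_4\,\mathcal G=16\pi\alpha\psi^6p,\qquad \mathcal G\to1\ \text{at infinity}, \tag{16}$$

with $\alpha$, $\psi$ and $p$ from the IWM–CFC model. *One additional linear Poisson equation determines the sign and size of the mass error.*

The substitution scheme behaves differently. Both its solution and the GR solution satisfy (6), (7), (9) and the Euler equation. We can thus pass from one to the other by switching on $\sigma$ as an external field in these equations. By (9), $\gamma$ then changes only by $O(\varepsilon^2\sigma)$. The leading response is that of a Newtonian star with $\rho=De^{-2\sigma}$, whose equilibrium is a stationary point of

$$E_N=\int D\left[u(De^{-2\sigma})+\tfrac12v^2-\tfrac12U\right].$$

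Here $u$ is the specific internal energy, $v=j/\varpi$ and $L_3U=-4\pi D$. Switching on $\sigma$ changes $E_N$ by $-2\int p\sigma$.

The mass follows by integrating (6) and using (7):

$$M=\int\left[\sqrt{-g}\,(E+S)+2\omega Dj\right]\simeq M_0+E_N+\int D\left(\frac{3p}{\rho}+v^2-\frac U2\right).$$

Stationarity of $E_N$ under a uniform dilation of the rings shows that the last integral equals $-2\int p\,\mathbf x\cdot\nabla\sigma$. Consequently,

$$M_{\rm sub}-M_{\rm GR}=2\int p\,(\sigma+\mathbf x\cdot\nabla\sigma)+O(\varepsilon^3\sigma). \tag{17}$$

This error is linear in $\sigma$, and Section 4 shows that its coefficient is nonzero in general. The linear term can be removed afterwards. The substitution solution lies within $O(\sigma)$ of a stationary point of $\mathcal M$, so evaluating (5) on it gives $M_{\rm GR}+O(\sigma^2)$ at any compactness.

## 4 Results

We now work at leading order in $\varepsilon$, with no restriction on the rotation. Then $\mu=-\nu=U$ and $1-\alpha_{\min}=U_{\max}$. The star satisfies $L_3U=-4\pi\rho$ and $\nabla p=\rho\nabla U+\rho v^2\nabla\ln\varpi$. Equations (8) and (9) reduce to

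$$L_4\gamma=16\pi p,\qquad L_2(\gamma+\sigma)=8\pi(p+\rho v^2)-|\nabla U|^2 . \tag{18}$$

The second equation is solved by

$$\sigma=\varpi\gamma_{,\varpi}+q,\qquad q_{,\varpi}=\varpi\left(U_{,\varpi}^2-U_{,z}^2-8\pi p\right),\qquad q_{,z}=2\varpi U_{,\varpi}U_{,z}, \tag{19}$$

with $q=0$ on the axis. This is an integrated form of the classical first-order equations for $\mu$ (see, e.g., [19]).

To verify it, note that the integrability condition for $q$ is $p_{,z}=\rho U_{,z}$. Differentiation gives

$$L_2q=-|\nabla U|^2-8\pi(\varpi p)_{,\varpi}-8\pi\rho\varpi U_{,\varpi},\qquad L_2(\gamma+\varpi\gamma_{,\varpi})=16\pi(\varpi p)_{,\varpi}.$$

By the radial Euler equation, the sum is the right-hand side in (18). The solution vanishes on the axis and at infinity, so it is unique. Hence, for any EOS and rotation law,

$$\Delta_1=\max\frac{|\varpi\gamma_{,\varpi}+q|}{U}. \tag{20}$$

The mass error reduces to an integral over the star. Let $\gamma_0=\gamma-\chi$. Equations (3), (12) and (18) give $2\int\nabla\gamma\cdot\nabla\chi=16\pi\int p\sigma$. Integration by parts gives $\int|\nabla\gamma|^2=\int\varpi\gamma_{,\varpi}L_4\gamma=16\pi\int p\,\varpi\gamma_{,\varpi}$. Together these imply

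$$\int|\nabla\chi|^2=\int|\nabla\gamma_0|^2+16\pi\int pq .$$

Since $2L_3\gamma_0=8\pi(3p+\rho v^2)-|\nabla U|^2$, we have $\gamma_0=-\Phi-U^2/4$, where

$$L_3\Phi=-4\pi n,\qquad n=3p+\rho v^2-\tfrac12\rho U .$$

A final integration by parts yields

$$\Delta M=\int\left(\tfrac12n\Phi+\tfrac14nU^2+\tfrac1{24}\rho U^3+2pq\right). \tag{21}$$

We write (20), (21) and (17) as

$$\Delta_1=\kappa f(1-\alpha_{\min}),\qquad \frac{\Delta M}{M}=\lambda\,(1-\alpha_{\min})^3,\qquad \frac{M_{\rm sub}-M_{\rm GR}}{M}=\lambda_{\rm sub}(1-\alpha_{\min})^3 . \tag{22}$$

The three coefficients depend only on the dimensionless structure of the Newtonian star. The first relation accounts for the form of the fit (1).

For Maclaurin spheroids [20], all three can be found in closed form. The post-Newtonian metric of these bodies in full GR was studied in [19]; we need only $\sigma$, which we obtain directly. By scaling, we may set $\pi\rho=r_e=1$. Define

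$$b=1-f,\qquad e^2=1-b^2,\qquad I=\frac{2b}{e}\arcsin e,\qquad B=\frac{b^2(2-I)}{e^2},\qquad A=\frac{I-B}{2}.$$

Then $M=4b/3$ and $2A+B/b^2=2$. With $X=\varpi^2$ and $Z=z^2/b^2$, the interior solution is

$$U=I-AX-BZ,\qquad p/\rho=B(1-X-Z),\qquad v^2=2(A-B)X .$$

Equation (19) gives $q=-4BX+(A^2+2B)X^2+4ABXZ$. The potential $\gamma$ is that of a four-dimensional ellipsoid with a parabolic density profile:

$$\gamma=-2Bb\int_0^\infty\left(1-\frac{\varpi^2}{1+y}-\frac{z^2}{b^2+y}\right)^2\frac{dy}{(1+y)^{3/2}(b^2+y)^{1/2}} .$$

The integrand becomes rational in the variable $[(b^2+y)/(1+y)]^{1/2}$. We find $\sigma=-\sigma_1X+\sigma_2X^2+\sigma_3XZ$, with

$$\begin{aligned}
\sigma_1&=4B\left[1-\frac{4b(2+b)}{3(1+b)^2}\right],\\
\sigma_2&=A^2+2B\left[1-\frac{8b(8+9b+3b^2)}{15(1+b)^3}\right],\\
\sigma_3&=4B\left[A-\frac{4b^2(3+b)}{3(1+b)^3}\right].
\end{aligned} \tag{23}$$

We evaluate $\Delta_1$ along the equatorial radius, where [3, 5] found its maximum. Maximizing $(\sigma_1X-\sigma_2X^2)/(I-AX)$ gives

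$$\kappa=\frac{\sigma_2X_*^2}{fI^2},\qquad X_*=\frac IA\left(1-\sqrt{1-\frac{A\sigma_1}{I\sigma_2}}\right), \tag{24}$$

provided $X_*\le1$, as it is for all entries of Table 1.

For the mass error we use $n/\rho=\frac52[(A-2B)(X-\frac25)-B(Z-\frac15)]$ and the volume averages

$$\langle X^iZ^k\rangle=\frac{3\cdot2^i\,i!\,(2k-1)!!}{(2i+2k+3)!!}.$$

Three of the terms in (21) follow at once:

$$\begin{aligned}
\frac{630}{M}\int\tfrac14nU^2&=-84A^3+124A^2B+92AB^2,\\
\frac{630}{M}\int\tfrac1{24}\rho U^3&=116A^3+160A^2B+84AB^2+16B^3,\\
\frac{630}{M}\int2pq&=64A^2B+64AB^2-448B^2 .
\end{aligned}$$

The remaining term is $\frac12\int n\Phi=(4\pi^2)^{-1}\int|\hat n|^2k^{-2}\,d^3k$, where $\hat n$ is the Fourier transform of $n$. Map the spheroid onto the unit ball, and let $\tilde k$ and $t$ be the magnitude and polar cosine of the rescaled wave vector. Then $k^2=\tilde k^2(1+t^2e^2/b^2)$ and $d^3k=d^3\tilde k/b$. Integrating first over planes normal to the wave vector gives

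$$\hat n=\frac{15M}{32}\,P(t)\int_{-1}^1(1-s^2)\left(s^2-\tfrac15\right)\cos(\tilde ks)\,ds,\qquad P(t)=3A-5B-5(A-B)t^2 .$$

By Parseval's identity, $\int_0^\infty|\hat n|^2d\tilde k=\pi M^2P^2/140$. The angular integrals $\ell_k=\int_0^1t^{2k}(1+t^2e^2/b^2)^{-1}dt$ are

$$\ell_0=\frac I2,\qquad \ell_1=\frac B2,\qquad \ell_2=\frac{b^2(2-3B)}{6e^2}.$$

Hence

$$\frac{630}{M}\int\tfrac12n\Phi=6\int_0^1\frac{P^2\,dt}{1+t^2e^2/b^2}=54A^3-243A^2B+300AB^2-75B^3+150(A-B)^2\ell_2 .$$

Adding the four terms, and treating (17) with the same volume averages, we obtain

$$\lambda=\frac{86A^3+105A^2B+540AB^2-59B^3-448B^2+150(A-B)^2\ell_2}{630\,I^3}, \tag{25}$$

$$\lambda_{\rm sub}=-\frac{8B\,(27\sigma_1-20\sigma_2-5\sigma_3)}{315\,I^3}. \tag{26}$$

For slow rotation, $A=\frac23(1-\frac15e^2-\frac4{35}e^4+\dots)$ and $B=\frac23(1-\frac35e^2-\frac6{35}e^4+\dots)$. This gives $\sigma_1\simeq\frac89f$ and $\sigma_2\simeq\sigma_3\simeq\frac{28}{45}f$, and therefore

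$$\kappa\to\frac75\left(1-\sqrt{\frac{11}{21}}\right)^2,\qquad \lambda\simeq\frac{128}{70875}f^2,\qquad \lambda_{\rm sub}\simeq-\frac{152}{8505}f . \tag{27}$$

**Table 1.** Values of the closed forms (24)–(27). The last row is the disk limit. The post-Newtonian expansion is singular at isolated bifurcation points, all of which have $f>0.82$ [19].

| $f$ | $X_*$ | $\kappa$ | $\lambda$ | $\lambda_{\rm sub}$ |
|---|---|---|---|---|
| $\to0$ | 0.829 | 0.107 | $1.81\times10^{-3}f^2$ | $-1.79\times10^{-2}f$ |
| 0.3 | 0.825 | 0.144 | $2.70\times10^{-4}$ | $-6.01\times10^{-3}$ |
| 0.5 | 0.818 | 0.182 | $1.12\times10^{-3}$ | $-1.04\times10^{-2}$ |
| 0.7 | 0.805 | 0.237 | $3.50\times10^{-3}$ | $-1.33\times10^{-2}$ |
| $\to1$ | 0.765 | 0.383 | $43/2520$ | $0$ |

The slope 0.19 in (1) is close to $\kappa$ at $f=0.5$, but $\kappa$ varies by a factor of 3.6 along the sequence. At $f=0.3$, $0.5$ and $0.7$, the mass error of IWM–CFC is about 22, 9 and 4 times smaller than that of the substitution scheme, and has the opposite sign. The ranking reverses in the disk limit, where the pressure integral in (17) vanishes.

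The disk gives the largest value of $\lambda$. The weight in $\ell_k$ decreases with $t$, so $\ell_2\le\frac35\ell_1=\frac3{10}B$. Using this, $I=2A+B$ and $A\le\frac23$, we have

$$630I^3\left(\lambda-\frac{43}{2520}\right)\le21A^2B+\frac{771}{2}AB^2-\frac{99}{4}B^3-448B^2\le B\,(21A^2-191B).$$

The last expression is negative, because $A\le I/2\le\pi b/2$ and $B\ge\frac23b^2$. Together with (14), this shows that at leading order every Maclaurin spheroid satisfies

$$0\le\frac{M_{\rm CFC}-M_{\rm GR}}{M}\le\frac{43}{2520}\,(1-\alpha_{\min})^3, \tag{28}$$

and that the constant is optimal.

The error in the angular velocity follows from the mass error. Stationarity of $\mathcal M$ implies $dM=\Omega\,dJ$ at fixed $M_0$ in both GR and IWM–CFC [13]. Thus $\Omega_{\rm CFC}-\Omega_{\rm GR}=\partial\Delta M/\partial J$. For a slowly rotating spheroid, $\Delta M\propto J^4$ and $J\Omega=\frac{16}{75}fMU_{\max}$, so

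$$\frac{\Omega_{\rm CFC}-\Omega_{\rm GR}}{\Omega}=\frac{32}{945}\,f\,(1-\alpha_{\min})^2 . \tag{29}$$

A differentially rotating example is the Kuzmin disk, with $U=M/d$ and $d^2=\varpi^2+(a+|z|)^2$. We scale to $M=a=1$. Here $\gamma=0$ and $\sigma=q=-\varpi^2/(2d^4)$. The maximum in (20) lies at $z=0$, $\varpi^2=2$, and gives $\kappa=1/(3\sqrt3)\approx0.192$.

For this disk, the surface density of $n$ is $(d^{-4}-2d^{-6})/4\pi$. Its planar Fourier transform is $-k^2K_0(k)/8$, where $K_0$ is a modified Bessel function. The second and third terms of (21) are $-1/96$ and $+1/96$, and the fourth vanishes. Hence

$$\lambda=\frac1{128}\int_0^\infty k^4K_0^2\,dk=\frac{27\pi^2}{65536}\approx4.07\times10^{-3}. \tag{30}$$

The Kuzmin and Maclaurin disks both have $f=1$. At equal $\alpha_{\min}$, they differ by a factor of two in $\Delta_1$ and four in the relative mass error. Neither quantity is therefore a universal function of $f$ and $\alpha_{\min}$.

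## 5 Discussion

The different measures of accuracy have different orders. For moderate flattening, $\Delta_1$ scales as $f\varepsilon$, fractional errors in local quantities as $f\varepsilon^2$, and the fractional mass error of IWM–CFC as $f^2\varepsilon^3$. The indicator $\Delta_1$ thus overstates the physical errors. The potential $\chi$ of (16) is a sharper diagnostic. It gives the local error in $\alpha\psi^2$, and through (14) it gives the mass error with no fitted constant.

Published results for the IWM–CFC equations show this hierarchy. In Table I of [3], the fastest model has $\Delta_1\approx5\%$ and an error of 1.2% in the moment of inertia, while all masses agree with GR to about 0.1% or better. This is only a qualitative check. Both [3] and [5] compare models at equal central density and coordinate axis ratio, which allows $M_0$ and $J$ to differ at order $\sigma$. The percentages in [5] reflect that convention as well as the substitution scheme. They should not be read as the error of an IWM–CFC model with given conserved quantities.

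Our results have different ranges of validity. Equation (10) holds at any compactness, under the smoothness assumption of Section 3. Equations (14) and (16) have a relative error of order $\varepsilon^2$. The coefficients of Section 4 have a relative error of order $\varepsilon$, and we have not bounded these remainders numerically. For example, (22) and (25) give a mass error of 0.15% at $f=0.7$ and $\alpha_{\min}=0.25$, but at such compactness this is an estimate and not a bound. Evaluating (16) on existing remnant models would give their individual errors to the higher accuracy of (14).

## Appendix

As a check on (21) and (25), we solve (12) directly for a slowly rotating homogeneous star, scaled to $M=r_e=1$. To first order in $f$, the exterior form of (19) contains only the powers $r^{-2}$ and $r^{-4}$. Matching $\sigma$ and its radial derivative to (23) gives $\sigma=-f\,\zeta(r)\sin^2\theta$, where

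$$\zeta=\tfrac12r^2-\tfrac7{20}r^4\quad(r<1),\qquad \zeta=\tfrac1{10}r^{-2}+\tfrac1{20}r^{-4}\quad(r>1).$$

The solution of (12) is $\chi=f[\chi_0(r)+\chi_2(r)P_2(\cos\theta)]$, with $\chi_0'=\frac13(\zeta'-\zeta/r)$ and

$$\chi_2=\tfrac1{10}r^4-\tfrac2{15}r^2\quad(r<1),\qquad \chi_2=-\tfrac1{30}r^{-4}\quad(r>1).$$

Equation (14) then gives

$$\frac{\Delta M}{f^2}=\frac12\int_0^\infty r^2\chi_0'^2\,dr+\frac1{10}\int_0^\infty\left(r^2\chi_2'^2+6\chi_2^2\right)dr=\frac8{1575}+\frac8{7875}=\frac{16}{2625}.$$

Dividing by $U_{\max}^3=27/8$ reproduces $\lambda=\frac{128}{70875}f^2$ in (27). The value $16/2625\approx0.00610$ also lies between the bounds $0.00481$ and $0.00642$ given by (15).
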